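# Canonizing graphs of bounded treewidth in logspace: a short reduction to trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elberfeld and Schweitzer proved that graphs of bounded treewidth can be canonized in logarithmic space. We give a short proof. Three rules prescribe which vertices may be deleted from a connected set before recursing into the remaining components. A telescoping product shows that the tree of all permitted choices has polynomial size. Sorting this tree with Lindell's tree comparison algorithm yields a canonical labeling of the graph.

## 1. Introduction

**Theorem.** Fix $k$. There are logspace algorithms that, given an $n$-vertex graph $G$ of treewidth at most $k$, compute:

1. a labeled rooted tree $T(G)$ such that $G\cong G'$ if and only if $T(G)\cong T(G')$;
2. an enumeration $v_1,\dots,v_n$ of $V(G)$ such that the graph $\operatorname{can}(G)$ on $\{1,\dots,n\}$, with edge set $\{ij : v_iv_j\in E(G)\}$, depends only on the isomorphism type of $G$.

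Thus $\operatorname{can}(G)$ is a canon and $v_i\mapsto i$ is a canonical labeling. Isomorphism of graphs of treewidth at most $k$ is in $\mathrm L$, and for $k\ge1$ it is $\mathrm L$-complete under first-order reductions.

### Previous results

Bodlaender [3] placed the isomorphism problem in $\mathrm P$, Grohe and Verbitsky [8] in $\mathrm{TC}^1$, and Das, Torán and Wagner [5] in $\mathrm{LogCFL}$. Wagner [15] placed canonization in $\mathrm{AC}^1$. Logspace canonization was known for several subclasses, including trees [10] and $k$-trees [1].

The full result is due to Elberfeld and Schweitzer [7], and I know of no other proof. Arvind, Datta, Faris and Khan [2] give simpler proofs for trees, block graphs and $k$-trees, but do not treat bounded treewidth in general.

The proof in [7] first adds edges between highly connected vertices and constructs an invariant tree decomposition along clique separators. It decomposes each bag further using separator lemmas of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [11]. It then defines an ordering on the resulting nested decompositions and generalizes Lindell's recursion, with a new space analysis, to evaluate that ordering.

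### What is new

The contribution is the proof, which needs none of those stages. It uses three published results.

* **Reingold [13].** Reachability in undirected graphs is decidable in logspace.
* **Lindell [10].** There is a linear order on the isomorphism types of rooted trees under which two given rooted trees can be compared in logspace.
* **Jenner, Köbler, McKenzie and Torán [9].** Tree isomorphism is $\mathrm L$-hard under first-order reductions. As in [7], this is used only for hardness.

We delete a few vertices, recurse into the components, and record all permitted choices in one tree. Permitting every small balanced separator would give a tree of size $n^{O(\log n)}$. We cannot always restrict to boundedly many choices either, since all vertices of a cycle look alike.

The new rule permits $O(|C|/s)$ choices at a connected set $C$. Here $s$ is the largest size of a proper connected subset of $C$ that has no more neighbors than $C$. Along a branch, these ratios telescope separately for each number of neighbors. The whole tree therefore has polynomial size, and Lindell's theorem applies unchanged. No attempt is made to optimize the dependence on $k$.

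Several ingredients adapt known ideas, and all are proved below. Paying for choices by a decrease in size goes back to [10] and is central in [7]. Lemma 2 is a variant of Marx's bound on important separators [12]; compare the "chips" of [4]. Rule 3 is the splitting step of Robertson and Seymour [14], made invariant by extremal minimum separators as in [11]. Connected sets are stored as in [6].

## 2. Parts and leaders

Throughout, $G=(V,E)$ has treewidth at most $k$ and $n\ge2$ vertices. Constants may depend on $k$.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $d(X)=|N(X)|$. The *components of $X$* are the vertex sets of the components of $G[X]$. A *part* is a nonempty set that induces a connected subgraph. We use three elementary facts.

* **(F1)** $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$.
* **(F2)** If $Y$ is a union of components of $X$, then $N(Y)\subseteq N(X)$. In particular, every component $Q$ of $C\setminus Z$ satisfies $N(Q)\subseteq N(C)\cup Z$.
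* **(F3)** A part that meets $X$ and avoids $N(X)$ is contained in $X$.

For (F1), put $N[X]=X\cup N(X)$. Then $d(X)=|N[X]|-|X|$, while $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$.

**Definition.** A *leader* of a part $C$ is a part of maximum cardinality among the parts $D\subsetneq C$ with $d(D)\le d(C)$.

A part may have no leader, or many. For the next two lemmas, fix a part $C$ and a vertex $v\in C$, and put $b=d(C)$. If $\mathcal F$ is a nonempty family of leaders of $C$ that all contain $v$, let $X_{\mathcal F}$ be the component of $\bigcap\mathcal F$ containing $v$.

**Lemma 1.** If $\mathcal F\subseteq\mathcal F'$ are two such families, then
$$d(X_{\mathcal F'})\le d(X_{\mathcal F})\le b.$$
The first inequality is strict if $X_{\mathcal F'}\ne X_{\mathcal F}$ and $\bigcup\mathcal F'\ne C$.

*Proof.* If $|\mathcal F|=1$, then $d(X_{\mathcal F})\le b$ by definition. We can add leaders one at a time, so it suffices to prove the assertions about the first inequality for $\mathcal F'=\mathcal F\cup\{D\}$.

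Put $X=X_{\mathcal F}$ and $U=X\cup D$. Then $U$ is a part with $D\subseteq U\subseteq C$. If $U=D$ or $U=C$, then $d(U)\ge d(D)$. Otherwise $U$ is a proper subset of $C$ larger than a leader, so $d(U)>b\ge d(D)$.

Since $X_{\mathcal F'}$ is a component of $X\cap D$, (F2) and (F1) give
$$d(X_{\mathcal F'})\le d(X\cap D)\le d(X)+d(D)-d(U)\le d(X).$$
If $X_{\mathcal F'}\ne X$, then $U\ne D$. If $\bigcup\mathcal F'\ne C$, then $U\ne C$. When both hold, the last inequality is strict. ∎

**Lemma 2.** At most $b^{b+1}$ leaders of $C$ contain $v$.

*Proof.* For every leader $D$, the set $N(D)$ meets $C$ by (F3). As $d(D)\le b$, some $x\in N(C)$ lies outside $N(D)$. It therefore suffices to fix $x\in N(C)$ and show that the family $\mathcal L$ of leaders $D$ with $v\in D$ and $x\notin N(D)$ has at most $b^b$ members. Since $x$ has a neighbor in $C$, we have $\bigcup\mathcal L\ne C$.

We show by induction on $|\mathcal F|$ that every nonempty $\mathcal F\subseteq\mathcal L$ satisfies
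$$|\mathcal F|\le b^{\,b-d(X_{\mathcal F})}.$$
This is clear for $|\mathcal F|=1$. Suppose $|\mathcal F|\ge2$. All leaders have the same size, so each member of $\mathcal F$ properly contains $X_{\mathcal F}$. By (F3), it contains a vertex of $N(X_{\mathcal F})$. Hence $\mathcal F$ is covered by the at most $b$ families
$$\mathcal F_u=\{D\in\mathcal F:u\in D\},\qquad u\in N(X_{\mathcal F}).$$
If $\mathcal F_u$ is nonempty, then $u\in X_{\mathcal F_u}\setminus X_{\mathcal F}$. So $\mathcal F_u\ne\mathcal F$, and Lemma 1 gives $d(X_{\mathcal F_u})>d(X_{\mathcal F})$. By induction, $|\mathcal F_u|\le b^{\,b-d(X_{\mathcal F})-1}$. Summing over $u$ completes the induction. ∎

Put $K=3k+3$ and $c=K^{K+2}$. Call a part $C$ *narrow* if $d(C)\le K$, and *wide* otherwise.

If a narrow part $C$ has leaders, let $s(C)$ be their common size and put
$$A(C)=C\cap\bigcup_{D\text{ a leader of }C}N(D).$$
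If it has none, put $s(C)=1$ and $A(C)=C$.

By Lemma 2, there are at most $K^{K+1}|C|/s(C)$ leaders. Each has between $1$ and $K$ neighbors in $C$. So in both cases
$$1\le |A(C)|\le c\,\frac{|C|}{s(C)}.\tag{1}$$

## 3. The three rules

The *level* of a part $C$ is $\lfloor\log_2|C|\rfloor$. A part $D\subseteq C$ is *large in $C$* if it has the same level as $C$. In that case $|D|>|C|/2$, so any two parts that are large in $C$ intersect.

A narrow part is *loose* if it has a large leader, and *tight* otherwise. By (1), a loose part $C$ has $|A(C)|\le2c$.

Every part $C$ is tight, loose or wide. In each case we specify certain subsets of $C$, called its *cuts*.

**Rule 1 ($C$ tight).** The cuts are the singletons $\{a\}$ with $a\in A(C)$.

**Rule 2 ($C$ loose).** Start with $P=C$. While $P$ is loose and $P\setminus A(P)$ has a component that is large in $P$, replace $P$ by this unique component. With the final $P$, the only cut of $C$ is
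$$Z=\begin{cases}(N(P)\cap C)\cup A(P)&\text{if $P$ is loose,}\\ N(P)\cap C&\text{otherwise.}\end{cases}$$

**Lemma 3.** In Rule 2 we have $1\le|Z|\le K+2c$, and any component of $C\setminus Z$ that is large in $C$ is tight.

*Proof.* The loop ends because $P$ shrinks, and $P$ is always large in $C$.

Consider a step from $P$ to $Q$. Every leader $D$ of $P$ is large in $P$ and hence meets $Q$. Since $Q$ avoids $N(D)$, (F3) gives $Q\subseteq D$. So the intersection $I$ of all leaders of $P$ satisfies $Q\subseteq I\subseteq P\setminus A(P)$. Thus $Q$ is a component of $I$, and $d(Q)\le d(P)$ by Lemma 1.

The final $P$ is therefore narrow, which gives $|Z|\le K+2c$. If $P$ is loose, then $Z\supseteq A(P)\ne\emptyset$. If $P$ is tight, then $P\ne C$, and $Z\ne\emptyset$ by (F3).

Now let $Q$ be a component of $C\setminus Z$ that is large in $C$. It meets the final $P$ and avoids $N(P)$, so $Q\subseteq P$. If $P$ were loose, then $Q$ would lie in a large component of $P\setminus A(P)$, and the loop would have continued. So $P$ is tight. Then $P$ is a connected subset of $C\setminus Z$ containing $Q$, so $Q=P$. ∎

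**Rule 3 ($C$ wide).** Put $S=N(C)$. A set $X\subseteq V$ *splits* $S$ if
$$d(X)\le k+1,\qquad |S\cap X|\ge k+2,\qquad |S\setminus X|\ge k+2.$$
Call $S\cap X$ the *trace* of $X$. For each trace $W$ of a splitting set, let $X_W$ minimize the pair $(d(X),|X|)$ lexicographically among all sets $X$ with trace $W$. Then $X_W$ also splits $S$. The cuts of $C$ are the sets $N(X_W)\cap C$.

**Lemma 4.** In Rule 3, a splitting set exists and each $X_W$ is unique. Every cut $Z$ satisfies $1\le|Z|\le k+1$, and every component $Q$ of $C\setminus Z$ satisfies $d(Q)<d(C)$.

*Proof. Existence.* Root a tree decomposition of $G$ of width at most $k$. Take a lowest node such that the bags in its subtree cover more than half of $S$, and let $B$ be its bag. A component of $G-B$ is either covered by the bags of one child's subtree or avoids all bags of the node's subtree. In either case it contains at most half of $S$. Also, every union $X$ of such components has $d(X)\le|B|\le k+1$.

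If some component contains at least $k+2$ vertices of $S$, it splits $S$. Otherwise, add components one at a time until their union first contains at least $k+2$ vertices of $S$. This is possible because $|S\setminus B|\ge 2k+3$. The union then contains at most $2k+2$ vertices of $S$. Since $|S|\ge3k+4$, it splits $S$.

*Uniqueness.* Suppose $X$ and $Y$ are both minimizers for $W$. Their union and intersection have trace $W$. So $d(X\cup Y)\ge d(Y)$, and (F1) gives $d(X\cap Y)\le d(X)$. Minimality forces $|X\cap Y|=|X|=|Y|$, so $X=Y$.

*Progress.* Let $Z=N(X_W)\cap C$, so $|Z|\le k+1$. Let $Q$ be a component of $C\setminus Z$. Then $N(Q)\subseteq S\cup Z$, and $Q$ avoids $N(X_W)$. By (F3), there are two cases:

* $Q\subseteq X_W$, and then $N(Q)\subseteq W\cup N(X_W)$;
* $Q$ avoids $X_W\cup N(X_W)$, and then $N(Q)\subseteq(S\setminus W)\cup N(X_W)$.

In both cases $d(Q)\le |S|-(k+2)+(k+1)<d(C)$. In particular, $C$ itself is not a component of $C\setminus Z$, so $Z\ne\emptyset$. ∎

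The existence of a splitting set is the only use of treewidth in the proof. The algorithm does not need the tree decomposition.

## 4. The tree of plays

A *move* at $C$ is a tuple that lists the vertices of a cut of $C$ in some order, without repetition. In set operations we identify a move with its cut. Let $m(C)$ be the number of moves at $C$. By (1) and Lemmas 3 and 4, $m(C)\ge1$, and every move has between $1$ and $K+2c$ entries.

A *play* is a finite alternating sequence
$$C_0,\ z_0,\ C_1,\ z_1,\ \dots$$
in which $C_0$ is a component of $G$, each $z_i$ is a move at $C_i$, and $C_{i+1}$ is a component of $C_i\setminus z_i$. A play may end with a part, end with a move, or be empty.

The following estimate is the heart of the proof. Put $K'=2K+2c$.

**Lemma 5.** If $C_0,\dots,C_t$ are the parts of a play, then $d(C_i)\le K'$ for all $i$, and
$$t=O(\log n),\qquad \prod_{i=0}^{t}m(C_i)\le n^{O(1)}.$$

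*Proof.* We have $d(C_0)=0$. If $C_i$ is narrow, then $d(C_{i+1})\le K+(K+2c)=K'$ by (F2). If $C_i$ is wide, then $d(C_{i+1})<d(C_i)$. This proves the first assertion. Let $\ell=\lfloor\log_2n\rfloor+1$ be the number of possible levels.

*Tight parts.* Fix $b\in\{0,\dots,K\}$, and let $P_1\supsetneq\dots\supsetneq P_q$ be the tight parts of the play with $d(P_j)=b$. For $j<q$, the part $P_{j+1}$ is a candidate in the definition of a leader of $P_j$. So $P_j$ has leaders, and $s(P_j)\ge|P_{j+1}|$.

Since $P_j$ is tight, its leaders have lower level than $P_j$, and hence so does $P_{j+1}$. Thus $q\le\ell$. By (1) and telescoping,
$$\prod_{j=1}^q m(P_j)\le c^q\prod_{j=1}^q\frac{|P_j|}{s(P_j)}\le c^{\ell}n.$$
Over all values of $b$, there are at most $(K+1)\ell$ tight parts. Together they contribute at most $(c^\ell n)^{K+1}=n^{O(1)}$ to the product.

*Other parts.* By Lemma 3, each loose part is either the last part of its level in the play or has a tight part as its successor. So there are at most $(K+2)\ell$ loose parts. A run of consecutive wide parts has length at most $K'$, because $d$ decreases along it. Each maximal run follows a narrow part. Hence $t=O(\log n)$.

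Finally, a loose part has at most $(K+2c)!$ moves, and a wide part of the play has at most $2^{K'}(k+1)!$. These parts therefore contribute $2^{O(\log n)}=n^{O(1)}$ to the product. ∎

**Definition of $T(G)$.** The nodes are all plays. The root is the empty play, and the parent of any other play is obtained by deleting its last entry.

The label of a play ending with a move $z_t$ records the length of $z_t$ and the adjacency matrix between the entries of $z_t$ and the entries of the concatenation $z_0z_1\cdots z_t$. Rows and columns are indexed by positions in these tuples, so the label contains no vertex names. By Lemma 5 it has $O(\log n)$ bits, and we encode it as an integer between $2$ and $n^{O(1)}$. All other nodes have label $1$.

None of the rules refers to vertex names. An isomorphism $G\to G'$ therefore maps plays bijectively to plays, preserving parents and labels. Thus
$$G\cong G'\ \Longrightarrow\ T(G)\cong T(G').\tag{2}$$

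**Lemma 6.** $T(G)$ is computable in logspace.

*Proof. Parts.* A part $C$ is a component of $G-N(C)$. If $d(C)\le K'$, we store it in $O(\log n)$ bits as $N(C)$ together with its least vertex in the input order. Reingold's algorithm decides membership in $C$. We can therefore compute sizes and neighborhoods, test inclusions, and run through all parts with $d\le K'$. This lets us recognize leaders, decide which rule applies, and test membership in $A(C)$.

*Moves.* Rule 1 is now immediate. The loop in Rule 2 stores only the current narrow part $P$.

For Rule 3, note that every component of $X_W$ meets $W$. Otherwise we could delete that component, contradicting minimality by (F2). So $X_W$ is the set reachable from $W$ in $G-N(X_W)$. For each $W\subseteq S$, run through all $B\subseteq V\setminus W$ with $|B|\le k+1$, and consider the set $X$ reachable from $W$ in $G-B$. Among those $X$ that split $S$ and have trace $W$, if there are any, the one with least $(d(X),|X|)$ is $X_W$.

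Thus we can test in logspace whether a tuple is a move at $C$. Since moves have bounded length, we can also count them and list them lexicographically.

*Plays.* Consider a nonempty play with $h$ entries, and let $v$ be the least vertex of its last part. Let $r_i\in\{0,\dots,m(C_i)-1\}$ be the lexicographic rank of its move $z_i$ among the moves at $C_i$. We name the play by the triple $(h,v,r)$, where
$$r=\sum_i r_i\prod_{j<i}m(C_j).$$
The mixed-radix number $r$ is smaller than the product in Lemma 5. So the name has $O(\log n)$ bits.

The play can be regenerated from its name, entry by entry. Start with the component of $G$ containing $v$. At a part $C$, divide $r$ by $m(C)$. The remainder selects the move $z$, and the quotient replaces $r$. The next part is the component of $C\setminus z$ containing $v$. Only the current part and move, the triple and a counter are stored.

A triple is a name exactly when this process produces $h$ entries, leaves $r=0$ at that point, and has $v$ as the least vertex of the last part produced. We list the nodes by testing all triples within the bounds of Lemma 5. We test the parent relation by regenerating two plays side by side. We compute a label by regenerating the play twice: once to find its last move, and once to compare that move with each move of the play. ∎

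## 5. Proof of the theorem

**Sorting the tree.** Lindell's comparison applies to our labeled trees. Indeed, replace each label $j\ge1$ by $j$ new leaf children. The original nodes are then exactly the non-leaves, so the labeled tree can be recovered, and the size remains polynomial.

Sort the children of every node of $T(G)$ by the isomorphism types of their labeled subtrees, breaking ties by name. Call the resulting ordered tree $\vec T(G)$. By induction on height, isomorphic labeled trees become isomorphic as ordered labeled trees, however ties are broken.

**Listing the vertices.** At every node of $\vec T(G)$ that ends with a part, keep the first child and delete the subtrees of the other children. Let $U$ be the remaining tree. Traverse $U$ in preorder. At each node ending with a move, output the entries of that move in order.

Below a node ending with a part $C$, every vertex of $C$ is output exactly once, and no other vertex is output. This follows by induction on $|C|$: the part has a move, and the chosen move $z$ together with the components of $C\setminus z$ partitions $C$. The whole output is therefore an enumeration $v_1,\dots,v_n$ of $V$.

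The traversal needs only first-child, next-sibling and parent steps. By Lemma 6, Lindell's theorem and closure of logspace under composition, the enumeration is computable in logspace. So is the graph $\operatorname{can}(G)$ that it defines.

**Canonicity.** We claim that the isomorphism type of the ordered labeled tree $\vec T(G)$ determines $\operatorname{can}(G)$.

It determines $U$, since the nodes ending with a part are those of odd depth. The labels give the lengths of the moves. So for each $i$, the tree determines the node $p_i$ at which $v_i$ is output and the position of $v_i$ in that node's last move. For $i<j$ there are two cases.

* If $p_i$ equals $p_j$ or is an ancestor of it, then the label of $p_j$ records whether $v_i$ and $v_j$ are adjacent.
* Otherwise, consider the first entry at which the plays $p_i$ and $p_j$ differ. It is a part, because in $U$ a node ending with a part has only one child. The two parts at this entry are distinct components of the same set, and they contain $v_i$ and $v_j$, respectively. So $v_i$ and $v_j$ are not adjacent.

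This proves the claim. Together with (2), it gives
$$G\cong G'\ \Longrightarrow\ T(G)\cong T(G')\ \Longrightarrow\ \operatorname{can}(G)=\operatorname{can}(G')\ \Longrightarrow\ G\cong G',$$
where the last implication holds because $\operatorname{can}(G)\cong G$. Assertions 1 and 2 follow.

**Isomorphism.** Comparing canons decides isomorphism in logspace. If the treewidth bound is to be checked rather than promised, first apply the logspace test for treewidth at most $k$ from [6]. Trees have treewidth at most $1$, so hardness for $k\ge1$ follows from [9]. ∎

## References

[1] V. Arvind, B. Das, J. Köbler, S. Kuhnert. The isomorphism problem for $k$-trees is complete for logspace. *Information and Computation* 217 (2012), 1–11.

[2] V. Arvind, S. Datta, S. Faris, A. Khan. Revisiting tree canonization using polynomials. arXiv:2408.10338, 2024.

[3] H. L. Bodlaender. Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees. *Journal of Algorithms* 11 (1990), 631–643.

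[4] M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Minimum bisection is fixed parameter tractable. *STOC 2014*.

[5] B. Das, J. Torán, F. Wagner. Restricted space algorithms for isomorphism on bounded treewidth graphs. *Information and Computation* 217 (2012), 71–83.

[6] M. Elberfeld, A. Jakoby, T. Tantau. Logspace versions of the theorems of Bodlaender and Courcelle. *FOCS 2010*, 143–152.

[7] M. Elberfeld, P. Schweitzer. Canonizing graphs of bounded tree width in logspace. *ACM Transactions on Computation Theory* 9(3) (2017). Also *STACS 2016* and arXiv:1506.07810.

[8] M. Grohe, O. Verbitsky. Testing graph isomorphism in parallel by playing a game. *ICALP 2006*, 3–14.

[9] B. Jenner, J. Köbler, P. McKenzie, J. Torán. Completeness results for graph isomorphism. *Journal of Computer and System Sciences* 66 (2003), 549–566.

[10] S. Lindell. A logspace algorithm for tree canonization. *STOC 1992*, 400–404.

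[11] D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth. *FOCS 2014*, 186–195. arXiv:1404.0818.

[12] D. Marx. Parameterized graph separation problems. *Theoretical Computer Science* 351 (2006), 394–406.

[13] O. Reingold. Undirected connectivity in log-space. *Journal of the ACM* 55(4) (2008).

[14] N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *Journal of Combinatorial Theory, Series B* 63 (1995), 65–110.

[15] F. Wagner. Graphs of bounded treewidth can be canonized in $\mathrm{AC}^1$. *CSR 2011*, 209–222.
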